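\documentclass[aps,prl,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp error bounds for learning black hole metrics from shear viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a planar AdS$_4$ black hole metric can be learned from
$K$ values of the shear viscosity, given with error $\varepsilon$ in a frequency
window of width $\Delta$. These parameters enter through one number,
$\cN\sim\min\{K,\ln(1/\varepsilon)/\ln(1/\Delta)\}$. For metrics with $s$ bounded
derivatives, the best worst-case error, measured uniformly from the boundary to the
horizon, is of order $\cN^{-s/2}$ if the complex viscosity is given. It is of order
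$(\ln\cN)^{-s}$ if only the real part is given. Every admissible metric that fits the
data attains these rates, and no algorithm improves them. In both cases the measured
quantity extrapolates to a wide band with an error exponentially small in $\cN$.
The bounds hold for the continuous nonlinear flow equation. They prove that
narrow-band learning is possible, and they show that the prediction of new data can
be far more accurate than the learned geometry.
\end{abstract}

\maketitle

\emph{Introduction}.---In the AdS/CFT correspondence, the response functions of a
strongly coupled theory are computed from wave equations on a black hole
background. Reading the background off the response is an inverse problem.
Hashimoto \emph{et al.}\ proposed to solve it with a neural network whose weights
are the metric \cite{Hashimoto}.

Yan, Wu, Ge and Tian \cite{Yan} applied this idea to transport, using the radial
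flow of the shear response \cite{Iqbal}. Their ten-layer network recovered
Schwarzschild, Reissner-Nordstr\"om and Einstein-Maxwell-dilaton metrics from the
complex shear viscosity, even from a window of width $10^{-2}$. The recovered
metrics also reproduced the viscosity far outside that window. The evidence was
numerical, and the data were generated by the same discretized equation that
defined the network. Gu, Yan and Wu \cite{Gu} replaced the layers by a neural
differential equation, allowed a graviton mass, and used only the real part of the
viscosity. Related schemes use optical conductivities \cite{Ahn} and fermionic
spectra \cite{Fermion}.

Exact reconstructions are also known. The Gel'fand-Levitan-Marchenko equation gives
the geometry from correlators at all frequencies \cite{Fan1,Fan2}, and
Ref.~\cite{Fan2} examines the effect of noise and proposes filters. Other
approaches start from the full two-point function \cite{Nebabu} or from
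pole-skipping points \cite{Ran}. In the mathematical literature, the closest work
is that of Daud\'e, Kamran and Nicoleau \cite{DKN}. They obtain logarithmic
stability for warped products from the Steklov spectrum, which samples a Weyl
function at negative energies. Finite-band stability for potential scattering is
studied in \cite{Qiu}, and the conditioning of analytic continuation in
\cite{Demanet,Trefethen}. We know of no error bound, sharp or otherwise, for a black
hole metric obtained from finitely many noisy values in a real frequency window.

In this paper we prove such bounds and show that they are optimal. There are four
steps. First, we identify the viscosity with the Weyl function of a regular
Schr\"odinger operator. Second, we control the difference of two metrics by a
function whose Laplace transform is the difference of their data, without assuming
that the metrics are close. Third, we continue this transform away from the samples
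and invert it; the passage to a moment problem follows an idea used in \cite{DKN}.
Fourth, we construct exact black holes with a prescribed small change in the
viscosity, using Simon's equation \cite{Simon} and two Darboux transformations
\cite{Crum}. They give the matching lower bounds. Complete proofs are in the
Supplementary Material (SM).

\emph{From RG flow to the learning problem}.---We work in the setting of
\cite{Yan}: a homogeneous and isotropic black hole in four dimensions, with a
massless graviton. Take $g_{xx}=r^2$, set the horizon radius to one, and put
$z=1/r$. The shear response depends on the metric only through
$f=r^{-2}\sqrt{g_{tt}/g_{rr}}$, which is the blackening factor when
$g_{tt}g_{rr}=1$. The flow equation and the viscosity are \cite{Iqbal,Yan}
\begin{equation}
\partial_z\chi+\frac{i\omega}{f}\Big(z^2\chi^2-\frac1{z^2}\Big)=0,\qquad
\chi|_{z=1}=1,\qquad
\eta_f(\omega)=\lim_{z\to0}\Big(\chi+\frac{i\omega}{z}\Big).
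\label{flow}
\end{equation}

Fix an integer $s\ge1$ and a number $M\ge3$. The class $\cF_{s,M}$ of admissible
metrics consists of the real functions with $f'(z)/z\in C^{s-1}[0,1]$ and
\begin{equation}
f(0)=1,\qquad f(1)=0,\qquad f(z)\ge\frac{1-z}{M},\qquad
\Big|\partial_z^{\,l}\frac{f'(z)}{z}\Big|\le M\quad(0\le l\le s-1).
\label{class}
\end{equation}
These conditions express the AdS asymptotics, a nonextremal horizon, and $s$ bounded
derivatives. Every smooth nonextremal black hole with $f'(0)=0$ lies in $\cF_{s,M}$
for all $s$, with a suitable $M$. This includes all the examples of \cite{Yan}.

Fix $\Omega>0$. The data are taken in a window
$I=[\omega_*,\omega_*+\Delta]\subset[0,\Omega]$, at the frequencies
$\omega_j=\omega_*+j\Delta/K$, $j=1,\dots,K$, with tolerance $\varepsilon\in[0,1]$.
Define
\begin{equation}
\cN=2+\min\Big\{K,\ \frac{\ln(1/\varepsilon)}{\Lambda}\Big\},\qquad
\Lambda=\ln\frac{e\Omega}{\Delta}\ge1 .
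\label{N}
\end{equation}
Throughout, $c$ and $C$ denote positive constants that depend only on $s$, $M$ and
$\Omega$. They may change from line to line.

\emph{Accuracy of the learned metric}.---For $f_1,f_2\in\cF_{s,M}$ write
$\delta\eta=\eta_{f_1}-\eta_{f_2}$. The ambiguity left by complex data, and by their
real part, is
\begin{align}
E_{\mathbb C}&=\sup\big\{\|f_1-f_2\|_\infty:\ |\delta\eta(\omega_j)|\le\varepsilon
\text{ for all }j\big\},\label{EC}\\
E_{\mathbb R}&=\sup\big\{\|f_1-f_2\|_\infty:\ |\re\delta\eta(\omega_j)|\le\varepsilon
\text{ for all }j\big\}.\label{ER}
\end{align}
The norm is taken over the whole exterior, $0\le z\le1$.

\begin{theorem}
For every window, every $K\ge1$ and every $\varepsilon\in[0,1]$,
\begin{equation}
c\,\cN^{-s/2}\le E_{\mathbb C}\le C\,\cN^{-s/2},\qquad
c\,(\ln\cN)^{-s}\le E_{\mathbb R}\le C\,(\ln\cN)^{-s}.
\label{main}
\end{equation}
\end{theorem}

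The upper bounds apply to any training method. Suppose that the true metric and the
learned one are both admissible. Let the measurement error, the error of the
numerical flow solver and the training residual add up to at most $\varepsilon$ at
each sample. Then the error of the learned metric obeys the upper bound in
(\ref{main}). Conversely, two metrics counted in (\ref{EC}) or (\ref{ER}) can
produce the same noisy data. Every method therefore errs by at least
$E_{\mathbb C}/2$, or $E_{\mathbb R}/2$, on some admissible metric.

Three consequences are worth noting. (i) The width of the window enters only
through its logarithm, and its position in $[0,\Omega]$ does not affect the rate.
This is consistent with the success of narrow windows in \cite{Yan}. Exact data on
any interval determine $f$ uniquely. (ii) Under a fixed bound on the noise, samples
beyond $K\simeq\ln(1/\varepsilon)/\Lambda$ do not improve the rate. (iii) The
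imaginary part is valuable. A small accuracy $\delta$ requires
$\cN\asymp\delta^{-2/s}$ with complex data, but $\ln\cN\asymp\delta^{-1/s}$ with the
real part alone. The two parts are related by dispersion relations over the whole
frequency axis, but in a finite window they are far from equivalent.

\emph{Emergence and generalization}.---Let $G_{\mathbb C}$ be the supremum of
$\max_{0\le\omega\le2\Omega}|\delta\eta(\omega)|$ over the pairs in (\ref{EC}). Let
$G_{\mathbb R}$ be the supremum of
$\max_{0\le\omega\le2\Omega}|\re\delta\eta(\omega)|$ over the pairs in (\ref{ER}).
They measure how well a fitted metric predicts the measured quantity on a wide band.

\begin{theorem}
Both $G=G_{\mathbb C}$ and $G=G_{\mathbb R}$ satisfy
\begin{equation}
e^{-C\cN}\le G\le C\,e^{-c\cN}.
\label{gen}
\end{equation}
\end{theorem}

With enough samples, the prediction error is thus a power of $\varepsilon$, with an
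exponent of order $1/\Lambda$. This proves the generalization observed in \cite{Yan}
for every admissible metric. It also limits what can be inferred from it. The pairs
that give the lower bounds in (\ref{main}) have data that agree to $Ce^{-c\cN}$ on
the wide band, although their metrics differ by a power of $1/\cN$ or of
$1/\ln\cN$.

The different rates come from different domains of analyticity. The function
$\delta\eta$ is analytic in a half-plane, where smallness spreads from the window to
frequencies of order $\sqrt{\cN}$. Its real part continues, uniformly in the class,
only to a strip, where smallness spreads to frequencies of order $\ln\cN$. A
frequency reach $n$ resolves the metric with error $n^{-s}$.

\emph{Regularization and the energy condition}.---Reference \cite{Yan} asked for a
physical understanding of the regularization. Theorem 1 shows that the constraints
(\ref{class}) suffice, with no penalty to be tuned to the target. They can also
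follow from physics. Let $g_{tt}g_{rr}=1$, with $f\in C^2$ and
$f'(z)=-3\mu z^2+o(z^2)$ at the boundary. The transverse null energy condition is
\begin{equation}
G^x{}_x-G^t{}_t=\tfrac12z^4\,(f'/z^2)'\ge0 .
\end{equation}
Since $f'(1)=-4\pi T$, it gives $4\pi Tz^2\le-f'\le3\mu z^2$. Hence $f\in\cF_{1,M}$
with $M=\max\{3,\,3\mu,\,3/(4\pi T)\}$. The energy condition, an upper bound on the
mass parameter $\mu$ and a lower bound on the temperature therefore guarantee
$\|f_1-f_2\|_\infty\le C\cN^{-1/2}$ for complex data. No further smoothness bound is
needed.

\emph{Conclusion and discussion}.---We have found the optimal worst-case accuracy of
learning a black hole metric from shear viscosity, jointly in the number of samples,
the noise and the width of the window. The result covers an infinite-dimensional
class of metrics and the continuous flow equation.

The scope is as follows. The constants are not optimized, and they are not uniform
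as $T\to0$. The lower bounds are worst-case statements over $\cF_{s,M}$. They are
realized near $f=1-z^2$, with no matter action imposed, so smaller families of
metrics may be learned faster. We do not prove that a given optimizer finds a
fitting metric. As in \cite{Yan}, only the combination $f$ of $g_{tt}$ and $g_{rr}$
is recovered. The sharp rates for analytic metrics, for higher dimensions, and for
the massive gravitons of \cite{Gu} remain open.

\newpage
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}
\renewcommand{\theequation}{S.\arabic{equation}}
\begin{center}
\textbf{\large Supplementary material for\\
`Sharp error bounds for learning black hole metrics from shear viscosity'}
\end{center}

For a function on $[0,\infty)$ we write
\[
\hat g=\int_0^\infty g(t)e^{2i\omega t}dt=\int_0^\infty g(t)e^{-pt}dt,\qquad
p=-2i\omega,
\]
and $(g*h)(t)=\int_0^tg(t')h(t-t')dt'$. We regard $\hat g$ as a function of $\omega$
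in Secs.~I--III and of $p$ in Secs.~IV and V.

\section{Shear viscosity as a Weyl function}

Let $f\in\cF_{s,M}$ and $\kappa=1/M$. The tortoise coordinate $x\in[0,\infty)$ is
defined by $z_x=f(z)$, $z(0)=0$. Equation (\ref{class}) gives
$1-z\le e^{-\kappa x}$ and $f\le M(1-z)$. Since $\partial_x=f\partial_z$, the
potential
\begin{equation}
W=\frac{z_{xx}}{z}=f\,\frac{f'}{z}\qquad\text{satisfies}\qquad
|\partial_x^lW|\le Ce^{-\kappa x}\quad(0\le l\le s-1).
\label{W}
\end{equation}
We use the standard representation of the Jost solution of
$-\phi_{xx}+W\phi=\omega^2\phi$ \cite{Marchenko}. For continuous $W$ obeying
(\ref{W}) with $l=0$, there is a real $C^1$ kernel such that
\begin{equation}
\phi(x,\omega)=e^{i\omega x}+\int_x^\infty\mathcal K(x,y)e^{i\omega y}dy,\qquad
|\mathcal K|+|\mathcal K_x|+|\mathcal K_y|\le Ce^{-\kappa(x+y)/2}.
\label{Jost}
\end{equation}
Put $J(\omega)=\phi(0,\omega)$, $m(\omega)=\phi_x(0,\omega)/J(\omega)$ and
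$\tilde J(\omega)=(1+i/\omega)J(\omega)$.

\begin{lemma}
We have $\eta_f=-i\omega m$ and $\eta_f(0)=1$. There is a constant
$c_0\in(0,\kappa/8]$, uniform in the class, such that $\tilde J$ is analytic in
$\im\omega\ge-c_0$ and obeys $|\tilde J|\ge c$ and $|\tilde J-1|\le C/(1+|\omega|)$
there.
\end{lemma}

\begin{proof}
The Wronskian identity is
\begin{equation}
\phi_x(x,\omega)\phi(x,-\omega)-\phi(x,\omega)\phi_x(x,-\omega)=2i\omega .
\label{Wr}
\end{equation}
For real $\omega\ne0$ it shows that $\phi\ne0$, and that
$\zeta=\phi_x/\phi-z_x/z$ has nonzero imaginary part. Moreover
$\zeta_x+\zeta^2+2\zeta z_x/z=-\omega^2$. Hence $\chi=i\omega/(z^2\zeta)$ solves
$\chi_x=i\omega(z^{-2}-z^2\chi^2)$, which is (\ref{flow}), and $\chi\to1$ at the
horizon. The other solutions contain $\phi(x,-\omega)$ and do not tend to $1$. Near
the boundary $z_x=1+O(z^2)$, so $\chi=-(i\omega/z)[1+zm+o(z)]$. This gives
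$\eta_f=-i\omega m$.

At $\omega=0$ the solution tending to $1$ is $\phi=z$. Thus $J(0)=0$ and
$\phi_x(0,0)=1$. The first order of (\ref{Wr}) gives $J'(0)=-i$, so $\eta_f(0)=1$.

Integrating (\ref{Jost}) by parts gives $|J-1|\le C/(1+|\omega|)$ for
$\im\omega\ge-\kappa/4$. The same bound holds for $\tilde J$, because $J(0)=0$. On
the real axis, (\ref{Wr}) and $|\phi_x(0,\omega)|\le C(1+|\omega|)$ give
$|\tilde J|\ge c$. A zero of $J$ with $\im\omega>0$ would give a decaying solution
with $\phi(0)=0$, and then
\[
\omega^2\int_0^\infty|\phi|^2dx=\int_0^\infty z^2|(\phi/z)_x|^2dx\ge0 ,
\]
which is impossible. The maximum principle for $1/\tilde J$ now gives
$|\tilde J|\ge c$ in the upper half-plane. Cauchy's estimate bounds $\tilde J'$ for
$\im\omega\ge-\kappa/8$, so the lower bound extends to $\im\omega\ge-c_0$.
\end{proof}

\section{From the viscosity to the metric}

Take $f_1,f_2\in\cF_{s,M}$ and let $\delta W=W_1-W_2$. Set $a=c_0/(s+2)$ and
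\[
\|g\|_b=\sup_{t\ge0}e^{bt}|g(t)|,\qquad
[g]=\sup_{x\ge0}\Big|\int_0^xe^{at}g(t)\,dt\Big|,\qquad
q(x)=\int_0^xe^{at}\delta W(t)\,dt .
\]
Thus $[\delta W]=\|q\|_\infty$.

\begin{lemma}
There is a real function $\alpha$ with $\delta\eta=i\omega\hat\alpha$ such that
\begin{align}
\|\alpha\|_b&\le C\|\delta W\|_b\le C\qquad(b=a,\,2a,\,3a),\label{strong}\\
\|f_1-f_2\|_\infty&\le C\|q\|_\infty\le C[\alpha].\label{weak}
\end{align}
\end{lemma}

The function $\alpha$ is the difference of the two $A$-amplitudes of \cite{Simon},
but we construct it directly.

\begin{proof}
By (\ref{Jost}), $\phi_1\phi_2=e^{2i\omega x}+\int_x^\infty P(x,t)e^{2i\omega t}dt$
with
\[
P(x,t)=2(\mathcal K_1+\mathcal K_2)(x,2t-x)
+2\int_x^{2t-x}\mathcal K_1(x,y)\,\mathcal K_2(x,2t-y)\,dy .
\]
Hence $|P|+|P_x|\le Ce^{-\kappa t/2}$. Integrating
$(\phi_{1x}\phi_2-\phi_1\phi_{2x})_x=\delta W\phi_1\phi_2$ over $x$ gives the exact
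identity
\begin{equation}
\frac{J_1J_2\,\delta\eta}{i\omega}=\hat g,\qquad
g(t)=\delta W(t)+\int_0^tP(x,t)\,\delta W(x)\,dx .
\label{identity}
\end{equation}
The bound on $P$ gives $\|g\|_b\le C\|\delta W\|_b$.

We must divide $\hat g$ by $J_1J_2=\tilde J_1\tilde J_2(1+i/\omega)^{-2}$. Since
$J_1$, $J_2$ and $\delta\eta$ vanish at $\omega=0$, we have $\hat g=O(\omega^2)$.
When $\hat g(0)=0$, the function $(i/\omega)\hat g$ is the transform of
$-2\int_t^\infty g$, whose norm $\|\cdot\|_b$ is at most $2\|g\|_b/b$. We may apply
this twice. Next, Lemma 1 and the Paley-Wiener theorem give
$1/(\tilde J_1\tilde J_2)=1+\hat\varrho$ with
$\int e^{4c_0t}|\varrho|^2dt\le C$. By Cauchy-Schwarz,
$\int e^{3at}|\varrho|\,dt\le C$, so convolution with $\varrho$ is bounded in
$\|\cdot\|_b$. This defines $\alpha$ and proves (\ref{strong}). It is real because
$\eta_f(-\omega)=\overline{\eta_f(\omega)}$ for real $\omega$.

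Since $J_1J_2$ is one plus the transform of $P(0,\cdot)$, we have
$g=\alpha+P(0,\cdot)*\alpha$. Multiplying by $e^{at}$ and integrating gives
$[g]\le C[\alpha]$. In (\ref{identity}) substitute $\delta W=e^{-ax}q_x$ and
integrate by parts. This gives
$|g(t)-\delta W(t)|\le Ce^{-\kappa t/2}\sup_{[0,t]}|q|$, and therefore
\[
|q(x)|\le[g]+C\int_0^xe^{(a-\kappa/2)t}\sup_{[0,t]}|q|\;dt .
\]
Gronwall's inequality yields $\|q\|_\infty\le C[g]\le C[\alpha]$.

Finally let $D(x)=z_1(x)-z_2(x)$. It decays exponentially together with $D_x$, and
$D_{xx}=W_2D+z_1\delta W$. Hence
\[
D(x)=\int_x^\infty(y-x)\big[W_2D+z_1e^{-ay}q_y\big]dy,\qquad
D_x(x)=-\int_x^\infty\big[W_2D+z_1e^{-ay}q_y\big]dy .
\]
After an integration by parts, the terms containing $q$ are at most
$C\|q\|_\infty$. Since $\int y|W_2|\,dy\le C$, Gronwall's inequality from infinity
gives $|D|+|D_x|\le C\|q\|_\infty$. Now
$f_1(z_1)-f_2(z_1)=D_x-[f_2(z_1)-f_2(z_2)]$ is at most $|D_x|+M|D|$ in modulus.
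This proves (\ref{weak}).
\end{proof}

\section{Upper bounds}

The upper bounds are trivial for bounded $\cN$, so we assume that $\cN$ is large.

\subsection*{Continuation from the samples}

\begin{lemma}
Let $\Psi$ be analytic with $|\Psi|\le C$ in $|\im\omega|\le a$, and let
$|\omega_j\Psi(\omega_j)|\le\varepsilon$ for all $j$. Then
\begin{equation}
|\Psi(\omega)|\le C\exp\big(-c\,\cN e^{-C|\omega|}\big)\qquad(|\im\omega|\le a/2).
\label{strip}
\end{equation}
\end{lemma}

\begin{proof}
Put $\Delta'=\min\{\Delta,a/8\}$. The first
$K'=\lfloor K\Delta'/\Delta\rfloor\ge cK-1$ samples lie within $\Delta'$ of
$\omega_*$. Let $k=\lfloor c'\cN\rfloor$, with $c'$ so small that $k\le K'$. Taking
every $\lfloor K'/k\rfloor$-th sample, we get $k$ nodes with equal spacing
$d\ge\Delta'/(4k)$.

Interpolate $\omega\Psi$ at these nodes. On the disc $|\omega-\omega_*|\le a/8$, the
moduli of the Lagrange basis polynomials sum to at most
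\[
\Big(\frac a{4d}\Big)^{k-1}\frac{2^{k-1}}{(k-1)!}
\le\Big(\frac{2ea}{\Delta'}\Big)^{k-1}\le e^{Ck\Lambda}.
\]
Hermite's remainder formula on the circle $|\omega-\omega_*|=a$ bounds the
interpolation error by $C(2/7)^k$. Since $\varepsilon\le e^{-(\cN-2)\Lambda}$, a
small $c'$ gives $|\omega\Psi|\le Ce^{-c\cN}$ on the disc. Consequently
$|\Psi|\le Ce^{-c\cN}$ on the disc of radius $\rho=a/32$ centered at
$\omega_*+3\rho$.

Normalize $\Psi$ so that $|\Psi|\le1$. By the three-circles theorem with radii
$\rho$, $2\rho$, $4\rho$, moving the center by at most $\rho$ replaces the bound by
at worst its square root. Any $\omega$ with $|\im\omega|\le a/2$ is reached in
$C(1+|\omega|)$ steps, which proves (\ref{strip}).
\end{proof}

By (\ref{strong}), $\hat\alpha$ is analytic and bounded in $\im\omega\ge-a$. For
complex data we apply Lemma 3 to $\Psi=\hat\alpha$. For real data we apply it to
\[
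S(\omega)=\int_0^\infty\alpha(t)\sin2\omega t\,dt,
\]
since $\re\delta\eta=-\omega S$ on the real axis. Restricting (\ref{strip}) to
$[0,2\Omega]$ proves the upper bounds of Theorem 2.

We will also use the following observation. Suppose that $q$ is bounded and
$|\partial^sq|\le C$ on an interval of length at least one. Then, for large $n$,
\begin{equation}
\|q\|_\infty\le\frac Cn\|\partial q\|_\infty+Cn^{-s}
\quad\Longrightarrow\quad\|q\|_\infty\le Cn^{-s}.
\label{absorb}
\end{equation}
For $s=1$ this is immediate. For $s\ge2$, use the interpolation inequality
$\|\partial q\|_\infty\le C(h^{-1}\|q\|_\infty+h^{s-1}\|\partial^sq\|_\infty)$, valid
for $0<h\le1$ \cite{DL}. Choosing $h$ to be a large constant times $1/n$ lets us
absorb $\|q\|_\infty$ on the left.

\subsection*{Complex viscosity}

Lemma 3 gives $|\hat\alpha|\le Ce^{-c\cN}$ on $[-1,1]$ and at $-ia/2$. In the upper
half-plane, the harmonic measure of $[-1,1]$ at $iy$ is
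$(2/\pi)\arctan(1/y)\ge c/(1+y)$. The two-constants theorem then gives
$|\hat\alpha(iy)|\le Ce^{-c\cN/(1+y)}$. With $\sigma=e^{-at}$ we obtain, for
$n\ge1$,
\begin{equation}
\Big|\int_0^\infty e^{at}\alpha(t)\,\sigma^l\,dt\Big|
=\Big|\hat\alpha\Big(\frac{i(l-1)a}2\Big)\Big|\le Ce^{-c\cN/n}\qquad(0\le l\le n).
\label{moments}
\end{equation}

Fix $\sigma_0=e^{-ax}$ and write $\sigma=\cos^2(\theta/2)$. Convolve the indicator
of $\{\sigma\ge\sigma_0\}$, as a function of $\theta$, with a Jackson kernel of
degree at most $n$. This kernel is even and nonnegative, has unit mass, and has
first absolute moment $O(1/n)$ \cite{DL}. The result is a polynomial $\Pi(\sigma)$ of
degree at most $n$, with $0\le\Pi\le1$ on $[0,1]$ and
$\int_0^1|\Pi-1_{[\sigma_0,1]}|\,d\sigma\le C/n$. Bernstein's growth inequality
gives $|\Pi|\le(3+\sqrt{10})^n$ on $|\sigma|=1$, so each coefficient of $\Pi$ is at
most $7^n$.

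Split the indicator as $(1_{[\sigma_0,1]}-\Pi)+\Pi$. Using
$|dt|=e^{at}|d\sigma|/a$ for the first part and (\ref{moments}) for the second, we
find
\[
[\alpha]\le\frac Cn\|\alpha\|_{2a}+C(n+1)7^ne^{-c\cN/n}.
\]
Choose $n=\lfloor c'\sqrt{\cN}\rfloor$ with $c'$ small. The last term is then at
most $Ce^{-n}$.

Now view $q$ as a function of $\sigma\in(0,1]$, so that
$\partial_\sigma=-a^{-1}e^{ax}\partial_x$. Then
$\|\delta W\|_{2a}=a\|\partial_\sigma q\|_\infty$. Also
$|\partial_\sigma^sq|\le C$, by (\ref{W}) and $(s+1)a\le\kappa$. Lemma 2 gives the
hypothesis of (\ref{absorb}) in the variable $\sigma$. Therefore
$\|f_1-f_2\|_\infty\le Cn^{-s}\le C\cN^{-s/2}$.

\subsection*{Real part of the viscosity}

Extend $\alpha$ to an odd function on $\mathbb R$ and put
$\tilde\alpha=e^{at}\alpha$. Then
\[
|\tilde\alpha|\le\|\alpha\|_a,\qquad|\tilde\alpha(t)|\le Ce^{-2a|t|},\qquad
\int_{\mathbb R}\tilde\alpha(t)e^{2ivt}dt=2iS(v-ia/2).
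\]
Fix a Schwartz function $\vartheta$ of integral one such that
$\int\vartheta e^{2ivt}dt=0$ for $|v|\ge1$, and let $\vartheta_n(t)=n\vartheta(nt)$.
The $L^1$ distance between $1_{[0,x]}$ and its convolution with $\vartheta_n$ on
$\mathbb R$ is at most $C/n$. The Fourier transform of that convolution is supported
in $|v|\le n$ and bounded by $Cx$. For $x\le n$, Parseval's identity and Lemma 3
give
\[
\Big|\int_0^x\tilde\alpha\,dt\Big|\le\frac Cn\|\alpha\|_a
+Cn^2\exp\big(-c\,\cN e^{-Cn}\big).
\]
The range $t>n$ adds at most $Ce^{-2an}$. Choose $n=c'\ln\cN$ with $c'$ so small
that $\cN e^{-Cn}\ge\sqrt{\cN}$. Then
$[\alpha]\le(C/n)\|\alpha\|_a+Cn^{-s}$.

We have $\|\delta W\|_a=\|\partial_xq\|_\infty$ and $|\partial_x^sq|\le C$. Lemma 2
and (\ref{absorb}), now in the variable $x$, give
$\|f_1-f_2\|_\infty\le C(\ln\cN)^{-s}$. This completes the upper bounds of
Theorem 1.

\section{Black holes with a prescribed viscosity}

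A linearized perturbation is not enough for the lower bounds, since its quadratic
correction may far exceed $\varepsilon$. We need exact solutions. The reference
metric is
\[
f_\circ=1-z^2,\qquad z=\tanh x,\qquad\eta_{f_\circ}=1+\omega^2 ,
\]
which is the case $\tau=0$ of the construction below. Put
$\gamma=\max\{2s+2,\,e\Omega\}$.

\begin{lemma}
Given $C_1,c_1,t_0>0$, there are $\tau,c_2>0$ and $R_0\ge1$, depending only on these
numbers, $s$ and $\Omega$, with the following property. Let $R\ge R_0$, and let
$k\in C^{s+1}[0,\infty)$ be real with
\begin{equation}
k(0)=k'(0)=0,\qquad|k^{(l)}(t)|\le C_1R^{l-1}e^{-\gamma t}\quad(0\le l\le s+1),
\qquad\sup_{t\ge t_0}|k'(t)|\ge c_1 .
\label{k}
\end{equation}
Then there is $f\in\cF_{s,3}$ such that
\begin{equation}
\eta_f=(1+\omega^2)\big(1-2\tau R^{-s}\,\widehat{k'}\,\big),\qquad
\|f-f_\circ\|_\infty\ge c_2R^{-s}.
\label{prescribed}
\end{equation}
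\end{lemma}

\begin{proof}
In this proof the constants may depend on $C_1$, but not on $R$ or $\tau$.

\emph{Step 1: an auxiliary flow.} We solve an integrated form of Simon's equation
\cite{Simon} on the quadrant $x,y\ge0$:
\begin{equation}
V_x=V_y+Q[V,V],\qquad Q[V,\tilde V]=V(x,0)\tilde V-V_y*\tilde V,\qquad
V(0,y)=V_0(y)=\tau R^{-s}k'(y).
\label{V}
\end{equation}
The convolution is in $y$. In integral form,
\[
V(x,y)=V_0(x+y)+\int_0^xQ[V,V](x',x+y-x')\,dx'.
\]
Let $\beta=2s+1$ and $\varpi(t)=e^{-\beta t}(1+t)^{-2}$. We work with continuous
functions that have $s$ continuous $y$-derivatives, in the norm
\[
\|V\|=\max_{0\le l\le s}\ \sup_{x,y}\frac{|\partial_y^lV|}{R^l\,\varpi(x+y)} .
\]
The weight satisfies
\[
\varpi(x)\varpi(x+y)+\int_0^y\varpi(x+y')\varpi(x+y-y')\,dy'
\le Ce^{-\beta x}\varpi(x+y),
\]
and
\[
\partial_y^l(V_y*\tilde V)=V_y*\partial_y^l\tilde V
+\sum_{i=0}^{l-1}\partial_y^i\tilde V(x,0)\,\partial_y^{l-i}V .
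\]
It follows that the integral term is a bilinear map of norm at most $CR$. The first
term has norm at most $C\tau R^{-s}$. Since $R^{1-s}\le1$, the contraction principle
applies for small $\tau$. It gives a real solution with
\begin{equation}
\|V\|\le C\tau R^{-s},\qquad\|V-V_0(x+y)\|\le C\tau^2R^{-s}.
\label{Vbound}
\end{equation}
Using (\ref{V}) and induction on the number of $x$-derivatives, all derivatives of
$V$ of total order at most $s$ exist and are bounded by $C\tau\varpi(x+y)$.

Set $v(x)=V(x,0)$ and $Z(x,p)=1-2\hat V(x,p)$ for $\re p\ge-2$. The transform of
(\ref{V}) is
\begin{equation}
Z_x=\frac p2(Z^2-1)+2vZ .
\label{Z}
\end{equation}
Define
\[
E(x,p)=\exp\int_x^\infty(v-p\hat V)\,dx',\qquad w=e^{-px/2}E,\qquad u(x)=E(x,0).
\]
Then $w_x/w=-v-pZ/2$, and (\ref{Z}) gives $w_{xx}=(v^2-v_x+p^2/4)w$. In particular
$u_x=-vu$. The function $Y=uw_x-u_xw$ satisfies
\begin{equation}
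Y=-\frac p2uZw,\qquad Y_x=\frac{p^2}4uw .
\label{Y}
\end{equation}
At $p=0$, Eq.~(\ref{Z}) says that $u^2Z$ is constant, and its value at infinity is
$1$. Since $\int_0^\infty k'dt=0$, we have $Z(0,0)=1$ and hence $u(0)=1$. Also
$v(0)=0$, because $k'(0)=0$.

\emph{Step 2: the metric.} Write $E_\pm$, $Z_\pm$ for the values at $p=\mp2$. Let
$\lambda=E_+(0)/E_-(0)$, $\psi=w(x,-2)-\lambda w(x,2)$ and $\xi=e^{-2x}$. Define
\begin{equation}
z(x)=\frac{\psi}{u\psi_x-u_x\psi}
=\frac{E_+-\lambda\xi E_-}{u\,(Z_+E_++\lambda\xi Z_-E_-)} .
\label{z}
\end{equation}
By (\ref{Y}), $(u\psi_x-u_x\psi)_x=u\psi$, so
\begin{equation}
z_x=\frac1u+bz,\qquad b=-v-uz .
\label{zx}
\end{equation}

The functions $v$, $u-1$, $E_\pm-1$ and $Z_\pm-1$ are $O(\tau e^{-\beta x})$,
together with their first $s$ derivatives. Since
$\partial_\xi=-\frac12e^{2x}\partial_x$ and $\beta>2s$, they are $O(\tau)$ in
$C^s[0,1]$ as functions of $\xi$. Thus $z=(1-\xi)/(1+\xi)+O(\tau)$ in $C^s[0,1]$,
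with $z=0$ at $\xi=1$ and $z=1$ at $\xi=0$. For small $\tau$ it is a $C^s$
diffeomorphism of $[0,1]$.

We can therefore define $f$ by $f(z(x))=z_x$. It has $f(0)=1$ and $f(1)=0$, and
(\ref{zx}) reads
\begin{equation}
f-f_\circ=-vz+\Big(\frac1u-1\Big)-(u-1)z^2 .
\label{diff}
\end{equation}
Hence $f-f_\circ=O(\tau)$ in $C^s[0,1]$ as a function of $z$. This controls
$f'/z+2$ on $z\ge1/2$.

To treat the boundary, note that $(1/u)_x=-z-b/u$. With (\ref{zx}) this gives
$z_{xx}=Wz$, where $W=b_x+b^2-1$. On $0\le x\le2$ we have $b=-\tanh x+O(\tau)$ in
$C^s$. There $f'/z+2=(W+2f)/f$ is $O(\tau)$ in $C^{s-1}$. Altogether,
$f'/z=-2+O(\tau)$ in $C^{s-1}[0,1]$. Integrating from the horizon gives
$f\ge(1-z^2)/2$ for small $\tau$, so $f\in\cF_{s,3}$.

\emph{Step 3: the viscosity.} For real $\omega\ne0$ put $X=Y/u=i\omega Zw$ and
$\Phi=\omega^2w+uzX$. Equations (\ref{Y}) and (\ref{zx}) give
\[
\Phi_x=b\Phi+(1+\omega^2)X,\qquad X_x=-\Phi-bX .
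\]
Therefore $\Phi_{xx}=(W-\omega^2)\Phi$. At infinity
$\Phi\sim(\omega^2+i\omega)e^{i\omega x}$, so $\Phi$ is a nonzero multiple of the
Jost solution. Since $z(0)=b(0)=0$, Lemma 1 yields
\[
\eta_f=-i\omega\,\frac{(1+\omega^2)\,i\omega Zw}{\omega^2w}\Big|_{x=0}
=(1+\omega^2)(1-2\hat V_0).
\]
This is the first claim in (\ref{prescribed}).

\emph{Step 4: the distance.} By (\ref{Vbound}),
$v=\tau R^{-s}k'+O(\tau^2R^{-s}e^{-\beta x})$. Integrating and using $|k|\le C_1/R$,
we get $|u-1|\le C\tau R^{-s}(R^{-1}+\tau)$. For small $\tau$ we also have
$z\ge\frac12\tanh t_0$ on $x\ge t_0$. Equation (\ref{diff}) then gives
\[
\|f-f_\circ\|_\infty\ge\tau R^{-s}\Big(\frac{c_1}2\tanh t_0-\frac CR-C\tau\Big).
\]
Taking $\tau$ small and $R_0$ large completes the proof.
\end{proof}

\section{Lower bounds}

Let $n=\max\{n_0,\lceil\cN\rceil\}$, where $n_0$ is a large constant. Choose
$\nu_1,\dots,\nu_n\in I$, with repetitions allowed, so that they include all the
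samples if $n\ge K$. If $n<K$, then (\ref{N}) gives $e^{-n\Lambda}\le\varepsilon$.
It therefore suffices to make the measured part of $\eta_f-\eta_{f_\circ}$ vanish at
every $\nu_j$ and be at most $e^{-n\Lambda}$ on $I$. Note that
$\Delta/\gamma\le e^{-\Lambda}$ and $\cF_{s,3}\subset\cF_{s,M}$.

\subsection*{Complex viscosity}

Take $R=\sqrt n$ and define $k$ by
\begin{equation}
\hat k(p)=\frac{R^{-3/2}B(p)}{(1+p/R)^{s+3}},\qquad
B(p)=\prod_{j=1}^{2n}\frac{p-iv_j}{p+2\gamma-iv_j},
\label{B}
\end{equation}
where the $v_j$ run through the numbers $\pm2\nu_1,\dots,\pm2\nu_n$. The function
$k$ is real. Since $\hat k=O(p^{-s-3})$, it belongs to $C^{s+1}$ and
$k(0)=k'(0)=0$.

We invert the transform on the line $p=-\gamma+iv$, taking $R\ge2\gamma$. There
$B=e^{i\Theta(v)}$ with
\[
\Theta=-2\sum_j\arctan\frac{v-v_j}{\gamma},\qquad
\Theta''=4\gamma\sum_j\frac{v-v_j}{[\gamma^2+(v-v_j)^2]^2}.
\]
For $|v|\ge4\Omega+\gamma$ all the terms have the same sign, so
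$|\Theta''|\ge cn/|v|^3$.

Van der Corput's lemma \cite{Stein} states that if $|\varphi''|\ge\ell$ on an
interval, then $|\int e^{i\varphi}A\,dv|\le C\ell^{-1/2}(\sup|A|+\int|A'|dv)$. Apply
it on the dyadic intervals $L\le|v|\le2L$, with $\varphi=\Theta+vt$ and
$A=p^l(1+p/R)^{-s-3}$. For $0\le l\le s+1$ this gives
\[
e^{\gamma t}|k^{(l)}(t)|\le CR^{-3/2}\Big[1+\sum_{L\ \mathrm{dyadic}}
\frac{L^{3/2}}{R}\,\frac{L^l}{(1+L/R)^{s+3}}\Big]\le CR^{l-1}.
\]

Next, on $p=iv$ with $R\le v\le2R$ and $R\ge4\Omega$,
\[
|B|^{-2}=\prod_j\Big(1+\frac{4\gamma^2}{(v-v_j)^2}\Big)\le e^{32\gamma^2}.
\]
Plancherel's identity then gives $\int_0^\infty k'^2dt\ge c$. On the other hand,
$|k'|\le Ce^{-\gamma t}$ implies
$\int_0^\infty k'^2dt\le Ct_0+C\sup_{t\ge t_0}|k'|$. A small constant $t_0$ yields
the last condition in (\ref{k}).

Lemma 4 now provides $f\in\cF_{s,3}$ with
$\|f-f_\circ\|_\infty\ge cn^{-s/2}\ge c\,\cN^{-s/2}$ and
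\[
\eta_f-\eta_{f_\circ}=-2\tau R^{-s}(1+\omega^2)\,p\,\hat k(p),\qquad p=-2i\omega .
\]
This vanishes at every $\nu_j$. For $\omega\in I$, $n$ factors of $B$ are at most
$\Delta/\gamma$ in modulus and the others are at most $1$. The remaining prefactor
is at most $1$ for large $n_0$. Hence
$|\eta_f-\eta_{f_\circ}|\le e^{-n\Lambda}$ on $I$, which proves
$E_{\mathbb C}\ge c\,\cN^{-s/2}$. At $\omega=2\Omega$ every factor of $B$ has modulus
at least $c$, so $G_{\mathbb C}\ge e^{-C\cN}$.

\subsection*{Real part of the viscosity}

Take $R=\gamma\ln n$ and
\[
\mathcal T(\omega)=\tanh^2\frac\omega\gamma\ \prod_{j=1}^n
\tanh\frac{\omega-\nu_j}\gamma\,\tanh\frac{\omega+\nu_j}\gamma .
\]
This function is even, analytic and bounded by $1$ in $|\im\omega|\le\gamma/2$. From
$\tanh y\ge1-2e^{-2y}$ we get $\mathcal T(R+v)=1-O(1/n)$ for each fixed real $v$,
uniformly in the $\nu_j$.

Let $\Gamma(v)=(v^2-\mu_n)e^{-v^2}$, with $\mu_n$ fixed by
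$\int_{\mathbb R}\mathcal T(R+v)\Gamma(v)\,dv=0$. By dominated convergence
$\mu_n\to1/2$. Define
\begin{equation}
F(\omega)=\mathcal T(\omega)\big[\Gamma(\omega-R)+\Gamma(\omega+R)\big],\qquad
k(t)=\frac1\pi\int_{\mathbb R}\frac{F(\omega)}{-2i\omega}\,e^{-2i\omega t}\,d\omega .
\label{F}
\end{equation}
The integrand is regular at $\omega=0$. The function $k$ is real and odd, and
$k'(0)=\pi^{-1}\int F\,d\omega=0$. Shifting the contour to $\im\omega=-\gamma/2$
gives $|k^{(l)}(t)|\le CR^{l-1}e^{-\gamma t}$ for $t\ge0$ and $0\le l\le s+1$.
Moreover, uniformly in $t$ as $n\to\infty$,
\[
k'(t)=\frac2\pi\re\Big[e^{-2iRt}\int_{\mathbb R}\mathcal T(R+v)\Gamma(v)e^{-2ivt}dv\Big]
=-\frac2{\sqrt\pi}\,t^2e^{-t^2}\cos2Rt+o(1).
\]
Thus (\ref{k}) holds with $t_0=1$ for large $n_0$.

Lemma 4 provides $f\in\cF_{s,3}$ with
$\|f-f_\circ\|_\infty\ge cR^{-s}\ge c(\ln\cN)^{-s}$. Since $k'$ is even, Fourier
inversion gives $\re\widehat{k'}=F/2$ for real $\omega$, and so
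\[
\re(\eta_f-\eta_{f_\circ})=-\tau R^{-s}(1+\omega^2)F(\omega).
\]
This vanishes at every $\nu_j$. On $I$ we have $|F|\le C(\Delta/\gamma)^n$, so the
difference is at most $e^{-n\Lambda}$ for large $n_0$. Hence
$E_{\mathbb R}\ge c(\ln\cN)^{-s}$.

Finally, $\mathcal T(2\Omega)\ge c^n$, and both values $\Gamma(2\Omega\pm R)$ are at
least $e^{-CR^2}\ge e^{-Cn}$. Hence $G_{\mathbb R}\ge e^{-C\cN}$. This completes the
proofs of Theorems 1 and 2.

\end{document}
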